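\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\bv}{\mathbf v}
\newcommand{\zero}{\mathbf 0}
\newcommand{\Pres}{\langle\ZZ;<,+\rangle}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

\title[The multidimensional Morse--Hedlund theorem]{A short proof of the multidimensional Morse--Hedlund theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Morse--Hedlund theorem recognizes ultimately periodic sequences by counting their factors. Durand and Rigo extended it to every dimension $d$: a subset of $\ZZ^d$ is definable in the Presburger arithmetic $\Pres$ if and only if its sections are definable and it has $\mathcal O(n^{d-1})$ recurrent blocks of size $n$. Their proof rests on Muchnik's definability criterion. We give a short proof, the same in all dimensions, which adapts the polynomial method of Kari and Szabados and quotes nothing but Presburger's elimination of quantifiers. It also shows that the growth condition can be replaced by the bound $n^d$ for a single value of $n$, and this bound is optimal.
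\end{abstract}

\maketitle

\section{Introduction}

A sequence is \emph{ultimately periodic} if, from some index on, it repeats one finite word forever. This global property can be detected by a local count.

\begin{theo}[Morse--Hedlund \cite{MH}]\label{theo:MH}
For a sequence $x$ over a finite alphabet, let $p_x(n)$ be the number of its factors of length $n$. The following are equivalent:
\begin{itemize}
\item $x$ is ultimately periodic;
\item $p_x$ is bounded;
\item $p_x(n)\le n$ for some $n\ge1$.
\end{itemize}
\end{theo}

To extend this statement to $\ZZ^d$, one must decide what replaces ultimate periodicity. Nivat's conjecture \cite{Nivat} asks, in the plane, for a non-zero period vector. Another choice, familiar from Semenov's extension of Cobham's theorem \cite{Semenov}, is first order definability in $\Pres$. Durand and Rigo showed that this choice leads to an equivalence. Write $R_M(n)$ for the number of cubic blocks of size $n$ that occur infinitely often in $M\subseteq\ZZ^d$.

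\begin{theo}[Durand--Rigo \cite{DR}]\label{theo:DR}
A set $M\subseteq\ZZ^d$ is definable in $\Pres$ if and only if $R_M(n)\in\mathcal O(n^{d-1})$ and all its sections are definable in $\Pres$.
\end{theo}

The purpose of this paper is to give a short proof of Theorem~\ref{theo:DR}. At no extra cost, the proof supplies the analogue of the third item of Theorem~\ref{theo:MH}, which to our knowledge has not been recorded before.

\begin{theo}\label{theo:main}
Let $d\ge1$ and let $M\subseteq\ZZ^d$ be a set whose sections are all definable in $\Pres$. The following are equivalent:
\begin{enumerate}
\item $M$ is definable in $\Pres$;
\item $R_M(n)\in\mathcal O(n^{d-1})$;
\item $R_M(n)\le n^d$ for some $n\ge1$.
\end{enumerate}
\end{theo}

The sections of a definable set are definable, so Theorem~\ref{theo:main} contains Theorem~\ref{theo:DR}.

The proof in \cite{DR} finds local periods, estimates their lengths, and appeals to Muchnik's criterion and to three lemmas from his paper \cite{Muchnik}. None of this is needed here. We look instead at the linear combinations of translates of the characteristic function of $M$ that are definable. Low complexity provides a non-trivial one. Reduction modulo primes turns it into an iterated finite difference. The differences are then undone one at a time, with the sections as initial values. The first two steps adapt arguments of Kari and Szabados \cite{KS}, and the third is a version for integer-valued functions of a lemma of Muchnik. All three are proved in full.

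Section~\ref{sec:frame} fixes the notation, and Section~\ref{sec:ex} contains three examples. The complexity of definable sets is bounded in Section~\ref{sec:direct}, and the converse is proved in Section~\ref{sec:converse}. In Section~\ref{sec:related} we compare the argument with earlier work.

\section{Framework and notation}\label{sec:frame}

Fix $d\ge1$. A \emph{word} is a map $S:\ZZ^d\to\ZZ$ taking finitely many values. A subset of $\ZZ^d$ is identified with its characteristic word. The \emph{block} of size $n$ at $\x$ is the map
$$S_{\x,n}:[\![0,n-1]\!]^d\to\ZZ,\qquad \y\mapsto S(\x+\y).$$
A block is \emph{recurrent} if it equals $S_{\x,n}$ for infinitely many $\x$, and $R_S(n)$ is the number of recurrent blocks of size $n$. A \emph{section} of $S$ is a word on $\ZZ^{d-1}$ obtained by giving a fixed value to one coordinate.

From now on, \emph{definable} means first order definable in $\Pres$. A word $S$ is definable if each set $S^{-1}(a)$ is definable or, equivalently, if its graph is a definable subset of $\ZZ^{d+1}$. Words on $\ZZ^0$ count as definable, so the hypothesis on sections is empty when $d=1$.

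\begin{rema}\label{rema:closure}
Let $S_1,\dots,S_k$ be definable words, let $\bv_1,\dots,\bv_k\in\ZZ^d$, and let $\phi:\ZZ^k\to\ZZ$ be an arbitrary map. Then the word
$$\x\mapsto\phi\bigl(S_1(\x+\bv_1),\dots,S_k(\x+\bv_k)\bigr)$$
is definable, because each of its level sets is a finite union of finite intersections of translates of level sets of the $S_i$. For the same reason, if the $S_i$ have definable sections, then so does this word.
\end{rema}

The one result we use without proof is the elimination of quantifiers \cite{Presburger}; see also \cite[Section~3.1]{Marker}. It says that a definable subset of $\ZZ^d$ is a finite Boolean combination of linear inequalities and linear congruences with integer coefficients. Applied to the level sets of a word, with a common modulus, it reads as follows.

\begin{theo}[Presburger]\label{theo:QE}
Let $S$ be a definable word. There are integers $q\ge1$ and $c_1,\dots,c_t$, and linear forms $\lambda_1,\dots,\lambda_t$ with integer coefficients, such that $S(\x)$ depends only on the class of $\x$ modulo $q\ZZ^d$ and on which of the $t$ inequalities $\lambda_j(\x)\ge c_j$ hold.
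\end{theo}

Let $\Lambda=\ZZ[X_1^{\pm1},\dots,X_d^{\pm1}]$, and write $X^{\bv}=X_1^{v_1}\cdots X_d^{v_d}$. The ring $\Lambda$ acts on words by translations:
$$(fS)(\x)=\sum_{\bv}a_{\bv}\,S(\x+\bv)\qquad\text{for } f=\sum_{\bv}a_{\bv}X^{\bv}.$$

\begin{defi}
For a word $S$, we put $I(S)=\{f\in\Lambda\mid fS\text{ is definable}\}$. By Remark~\ref{rema:closure}, this is an ideal of $\Lambda$.
\end{defi}

We shall prove Theorem~\ref{theo:main} for all words. Applied to sections of increasing dimension, it gives a criterion that mentions only complexities.

\begin{coro}
A word $S$ is definable if and only if, for each $k\in\{1,\dots,d\}$ and each word $S'$ obtained from $S$ by fixing $d-k$ coordinates, there is an $n\ge1$ with $R_{S'}(n)\le n^k$.
\end{coro}

\section{Guiding examples}\label{sec:ex}

The first example illustrates the method. The other two show that Theorem~\ref{theo:main} is sharp. Nothing in this section is used in the proofs.

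\begin{exam}[Two half-lines]
Let $M=\{(k,k)\mid k\ge0\}\cup\{(k,1)\mid k\ge0\}$. This set has no period. However, each half-line is reduced to a single point by a difference in its own direction, so $(X_1X_2-1)(X_1-1)M$ has finite support and is definable. Lemma~\ref{lem:product} will produce such a product of differences for every word of low complexity.
\end{exam}

\begin{exam}[A sparse diagonal]\label{exam:sparse}
Let $M=\{(2^k,\dots,2^k)\mid k\ge0\}\subset\ZZ^d$. Each section has at most one point. The recurrent blocks are exactly those containing at most one $1$, so $R_M(n)=n^d+1$ for all $n\ge1$. By Proposition~\ref{prop:direct} below, $M$ is not definable. Hence the bound $n^d$ in Theorem~\ref{theo:main} cannot be raised.
\end{exam}

\begin{exam}[A cylinder]
Let $d\ge2$, $P=\{2^k\mid k\ge0\}$ and $M=P\times\ZZ^{d-1}$. In the characteristic word of $P$ there are $n+1$ factors of length $n$ with at most one $1$, and any other factor of length $n$ starts at a position $x$ with $|x|<n$. Thus $R_M(n)\le3n$. Yet $M$ is not definable, since its projection $P$ is not. So the hypothesis on sections is needed, as Durand and Rigo showed with the Fibonacci word.
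\end{exam}

\section{Complexity of definable words}\label{sec:direct}

\begin{prop}\label{prop:direct}
If $S$ is a definable word, then $R_S(n)\in\mathcal O(n^{d-1})$.
\end{prop}

\begin{proof}
Take $q$, $t$, $\lambda_j$ and $c_j$ from Theorem~\ref{theo:QE}. Choose an integer $C\ge1$ such that $|\lambda_j(\y)-c_j|\le Cn$ for all $j$, all $n\ge1$ and all $\y\in[\![0,n-1]\!]^d$.

Fix $n$. The \emph{type} of a point $\x$ records its class modulo $q\ZZ^d$ and, for each $j$, which of the intervals $(-\infty,-Cn)$, $[-Cn,Cn]$, $(Cn,\infty)$ contains $\lambda_j(\x)$. There are at most $3^tq^d$ types. For a given type, let $J$ be the set of indices $j$ with $|\lambda_j(\x)|\le Cn$. If $j\notin J$, then $\lambda_j(\x+\y)-c_j$ has the sign of $\lambda_j(\x)$ for all $\y\in[\![0,n-1]\!]^d$. Hence $S_{\x,n}$ is determined by the type of $\x$ and the tuple $(\lambda_j(\x))_{j\in J}$.

If the forms $\lambda_j$, $j\in J$, have rank $d$, only finitely many points have the given type. So every recurrent block occurs at a point whose type has rank at most $d-1$. For such a type, the tuple is determined by at most $d-1$ fixed entries, each an integer in $[-Cn,Cn]$. Therefore $R_S(n)\le3^tq^d(2Cn+1)^{d-1}$.
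\end{proof}

\section{Proof of the converse}\label{sec:converse}

\subsection{Two algebraic lemmas}

These follow Kari and Szabados \cite{KS}, with the condition ``$fS=0$'' replaced by ``$fS$ is definable''.

\begin{lemma}\label{lem:linear}
If $R_S(n)\le n^d$ for some $n\ge1$, then $I(S)\ne\{0\}$.
\end{lemma}

\begin{proof}
There are finitely many blocks of size $n$, so $S_{\x,n}$ is recurrent for all but finitely many $\x$. View the recurrent blocks $B_1,\dots,B_k$ as vectors with $n^d$ integer entries. Since $k-1<n^d$, some non-zero integer vector $\mathbf a=(a_{\bv})_{\bv\in[\![0,n-1]\!]^d}$ is orthogonal to $B_2-B_1,\dots,B_k-B_1$. Put $f=\sum a_{\bv}X^{\bv}$. Then
$$(fS)(\x)=\mathbf a\cdot S_{\x,n}=\mathbf a\cdot B_1$$
for all but finitely many $\x$, so $fS$ is definable.
\end{proof}

\begin{lemma}\label{lem:product}
If $I(S)\neq\{0\}$, then $I(S)$ contains a product $(1-X^{\z_1})\cdots(1-X^{\z_m})$, where $m\ge0$ and the vectors $\z_i$ are non-zero.
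\end{lemma}

\begin{proof}
Take a non-zero $f=\sum_{i=0}^m a_iX^{\bv_i}\in I(S)$, with distinct $\bv_i$ and $a_0\ne0$. After multiplying by a monomial, we may assume $\bv_0=\zero$. For $n\ge1$ put $f_n=\sum_{i} a_iX^{n\bv_i}$. Choose a positive integer $s\ge2\max|S|\cdot\sum_i|a_i|$. Then all the words $f_nS$ take their values in $[-s/2,s/2]$.

Suppose that $f_n\in I(S)$ and that $p>s$ is a prime. In $\Lambda$ we have $f_{np}\equiv (f_n)^p\pmod p$. Hence, at every point, $f_{np}S$ is the residue modulo $p$ of $(f_n)^pS$ that lies in $(-p/2,p/2)$. The word $(f_n)^pS$ is definable, so Remark~\ref{rema:closure} gives $f_{np}\in I(S)$.

Let $r=s!$ and $Y_i=X^{r\bv_i}$. For $k\ge0$, every prime factor of $1+kr$ exceeds $s$. Starting from $f_1=f$ and adding these factors one by one, we get
$$f_{1+kr}=\sum_{i=0}^m a_iX^{\bv_i}Y_i^k\in I(S)\qquad(k\ge0).$$
Now expand $Q(T)=\prod_{i=1}^m(T-Y_i)$ as $\sum_k b_kT^k$ with $b_k\in\Lambda$. Since $Q(Y_i)=0$ for $i\ge1$ and $Y_0=1$, the ideal $I(S)$ contains
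\begin{equation}\label{eq:elim}
\sum_k b_kf_{1+kr}=\sum_{i=0}^m a_iX^{\bv_i}Q(Y_i)=a_0\prod_{i=1}^m(1-X^{r\bv_i}).
\end{equation}
A word is definable as soon as a non-zero multiple of it is, so the factor $a_0$ can be dropped.
\end{proof}

\subsection{A summation lemma}

This is the only step that needs the sections. For characteristic words, it follows from \cite[Lemma~1.2]{Muchnik}; we need it for arbitrary words.

\begin{lemma}\label{lem:sum}
Let $S$ be a word with definable sections and let $\bv\ne\zero$. If $U=(1-X^{\bv})S$ is definable, then so is $S$.
\end{lemma}

\begin{proof}
Let $q$ and $t$ be given by Theorem~\ref{theo:QE} for $U$, and put $\z=q\bv$. Along a progression $\x+\ZZ\z$, the class modulo $q\ZZ^d$ is constant and each of the $t$ inequalities switches at most once. So $U$ changes value at most $t$ times along any such progression. Consequently the definable word
$$W=(X^{\z}-1)S=-(U+X^{\bv}U+\dots+X^{(q-1)\bv}U)$$
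changes value at most $qt$ times along any such progression.

Say that two points $(\x,a)$ and $(\x+k\z,a+kc)$ of $\ZZ^d\times\ZZ$ are \emph{linked}, in either order, if $k\ge0$, $c$ is a value of $W$, and $W(\x+j\z)=c$ for $0\le j<k$. As $\z$ is fixed and $c$ ranges over a finite set, only multiplications by constants are involved, and this relation is definable. By telescoping, $S(\x+k\z)=S(\x)+kc$ in this situation. So if one of two linked points lies on the graph $G$ of $S$, the other does too.

Choose $i$ with $z_i\ne0$, and let $G_0$ be the part of $G$ above the slab $0\le x_i<|z_i|$. It is definable, since it is described by finitely many sections of $S$. Every progression $\x+\ZZ\z$ meets the slab, and splits into at most $qt+1$ intervals on which $W$ is constant. Thus $G$ is exactly the set of points joined to $G_0$ by a chain of at most $qt+1$ links. This is a first order condition.
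\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Let $S$ be a word with definable sections. Proposition~\ref{prop:direct} shows that (1) implies (2), and (2) implies (3) on taking $n$ large.

Assume (3). By Lemmas~\ref{lem:linear} and~\ref{lem:product}, there are non-zero vectors $\z_1,\dots,\z_m$ such that the last of the words
$$S_0=S,\qquad S_i=(1-X^{\z_i})S_{i-1}\quad(1\le i\le m)$$
is definable. All these words have definable sections, by Remark~\ref{rema:closure}. Lemma~\ref{lem:sum} then shows in turn that $S_{m-1},\dots,S_0$ are definable. This proves (1). \qed

\section{Related works}\label{sec:related}

\subsection{Local periods and Muchnik's criterion}

Muchnik \cite{Muchnik} proved that a set is definable when its sections are definable and it is, in a precise sense, locally periodic far from the origin. Durand and Rigo \cite{DR} obtain local periods from a pigeonhole lemma that goes back to \cite{EKM,QZ}. For $d=2$ they check Muchnik's hypothesis by bounding the total length of these periods. For general $d$ they argue by induction on the number of periods, using Muchnik's lemmas on the borders of a set. From this approach we have kept only the idea of recovering a set from a difference and finitely many sections, in Lemma~\ref{lem:sum}.

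Proposition~\ref{prop:direct} rests on the same geometric fact as its counterpart in \cite{DR}: a distant cube can only meet hyperplanes that have a common direction. Counting the values of the linear forms makes the case analysis unnecessary.

\subsection{Annihilating polynomials}

In their work on Nivat's conjecture, Kari and Szabados \cite{KS} proved that a word with at most $\#D$ patterns of some finite shape $D$ is annihilated by a product of binomials $X^{\z}-1$. The linear algebra of Lemma~\ref{lem:linear}, the dilation by large primes and the use of the exponents $1+kr$ are theirs (Lemmas 5, 7 and 8 in the arXiv version). Dilation arguments had appeared earlier in the study of tilings, for instance in \cite{Tijdeman}.

Kari and Szabados apply a Vandermonde argument at the common zeros of the annihilators, invoke the Nullstellensatz, and then remove the resulting exponent. Identity~\eqref{eq:elim} is the same elimination carried out in $\Lambda$ itself, which saves the last two steps. The point we add is that the dilation argument works for the ideal $I(S)$. This absorbs the non-recurrent blocks and connects the method with Presburger arithmetic.

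\subsection{Rational power series}

Bell and Chen \cite[Section~4]{BC} show that a subset of $\NN^d$ with a rational generating series is semi-linear, hence definable. This is close in spirit to Lemmas~\ref{lem:product} and~\ref{lem:sum} taken together. Their proof also reduces modulo primes, but it then applies Salon's theorem on automatic sequences and the Cobham--Semenov theorem, neither of which is used here.

\subsection{Final comments}

The cubic shape of the blocks plays no role in Section~\ref{sec:converse}. A word with definable sections is therefore definable as soon as it has at most $\#D$ recurrent patterns of some non-empty finite shape $D\subset\ZZ^d$. This is the threshold in the Periodicity Principle of Sander and Tijdeman \cite{ST}. Their examples show that it does not force a period in general, whereas it does force definability once the sections are definable.

Theorem~\ref{theo:main} also reveals a gap. For a word $S$ with definable sections, either $R_S(n)\in\mathcal O(n^{d-1})$, or $R_S(n)\ge n^d+1$ for every $n\ge1$. Example~\ref{exam:sparse} attains the latter bound.

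\begin{thebibliography}{99}

\bibitem{BC} J.~P. Bell and S.~Chen, \emph{Power series with coefficients from a finite set}, J. Combin. Theory Ser. A \textbf{151} (2017), 241--253; arXiv:1606.04986.

\bibitem{DR} F.~Durand and M.~Rigo, \emph{Multidimensional extension of the Morse--Hedlund theorem}, European J. Combin. \textbf{34} (2013), 391--409; arXiv:1109.5801.

\bibitem{EKM} C.~Epifanio, M.~Koskas and F.~Mignosi, \emph{On a conjecture on bidimensional words}, Theoret. Comput. Sci. \textbf{299} (2003), 123--150.

\bibitem{KS} J.~Kari and M.~Szabados, \emph{An algebraic geometric approach to Nivat's conjecture}, Inform. and Comput. \textbf{271} (2020), 104481; arXiv:1605.05929.

\bibitem{Marker} D.~Marker, \emph{Model Theory: An Introduction}, Graduate Texts in Mathematics 217, Springer, 2002.

\bibitem{MH} M.~Morse and G.~A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938), 815--866.

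\bibitem{Muchnik} An.~A. Muchnik, \emph{The definable criterion for definability in Presburger arithmetic and its applications}, Theoret. Comput. Sci. \textbf{290} (2003), 1433--1444.

\bibitem{Nivat} M.~Nivat, invited talk at ICALP, Bologna, 1997.

\bibitem{Presburger} M.~Presburger, \emph{\"Uber die Vollst\"andigkeit eines gewissen Systems der Arithmetik ganzer Zahlen, in welchem die Addition als einzige Operation hervortritt}, Comptes Rendus du I Congr\`es des Math\'ematiciens des Pays Slaves, Warsaw, 1929, 92--101.

\bibitem{QZ} A.~Quas and L.~Zamboni, \emph{Periodicity and local complexity}, Theoret. Comput. Sci. \textbf{319} (2004), 229--240.

\bibitem{ST} J.~W. Sander and R.~Tijdeman, \emph{The complexity of functions on lattices}, Theoret. Comput. Sci. \textbf{246} (2000), 195--225.

\bibitem{Semenov} A.~L. Semenov, \emph{Presburgerness of predicates regular in two number systems}, Siberian Math. J. \textbf{18} (1977), 289--300.

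\bibitem{Tijdeman} R.~Tijdeman, \emph{Decomposition of the integers as a direct sum of two subsets}, in: Number Theory (Paris, 1992--1993), London Math. Soc. Lecture Note Ser. 215, Cambridge University Press, 1995, 261--276.

\end{thebibliography}

\end{document}
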